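# Rank functions for heaps via maximal chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Green says that a heap of pieces whose concurrency subgraph has no circuits is ranked if and only if its minimal balanced subintervals are ranked. We give a short proof, which constructs the rank function directly by numbering one maximal chain for each label. The same construction determines exactly which concurrency graphs admit this criterion.

## Introduction

Heaps of pieces, introduced by Viennot [8], are posets labelled by the vertices of a graph. Stembridge used them to study fully commutative elements of Coxeter groups [6], and showed that the heap of a minuscule element is ranked when its labels span an acyclic graph [7, Corollary 3.4]. Green [3, Theorem 2.1.1] then found a criterion for arbitrary heaps over acyclic graphs: such a heap is ranked as soon as the intervals between successive occurrences of each label are ranked. The criterion is applied to fully commutative elements in [3, §3] and to minuscule elements in [5, Lemma 4.6].

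The only earlier proof we know is Green's, which is an induction on the number of elements. It deletes a minimal element, ranks what remains, and reinserts the element. To justify the last step, one must show that two covers of the deleted element have equal rank whenever they lie in the same connected component of the smaller heap [3, Lemma 2.2.1]. This is done by projecting a path in that component to the graph, finding on it another occurrence of the deleted label, and comparing chains in the resulting interval.

The proof in §2.2 needs no deletion, no connected components of heaps and no analysis of paths. The elements lying over an edge of the graph form a chain, which we extend to a maximal chain and number consecutively. The hypothesis says that two such numberings differ by a constant over a common vertex. Since the graph is a forest, the numberings can be shifted to agree, and together they form a rank function. In §3, which is not needed for the main result, we use the same argument to find the exact range of validity of the criterion.

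The ingredients are familiar. The chains over vertices and edges are the *vertex chains* and *edge chains* of [5, Definition 3.4], and describing a heap by such projections is standard in the theory of partially commutative words [1]. Green's proof also uses the equality of chain lengths in a ranked interval, and it also shifts ranks by constants, although it does so on connected components. What we add is the use of maximal chains through the edge chains, which reduces the theorem to choosing constants along a tree. No result on heaps is assumed.

## 1. Preliminaries

### 1.1 Heaps

Our terminology is that of [3] and [8].

**Definition 1.1.1.** Let $\mathcal C$ be a reflexive, symmetric relation on a set $P$. We call $p,q\in P$ *concurrent* if $p\,\mathcal C\,q$. A *heap* is a finite poset $(E,\le)$ with a labelling $\varepsilon:E\to P$ such that:

1. elements with concurrent labels are comparable;
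2. the order $\le$ is the transitive closure of the relation "$x\le y$ and $\varepsilon(x)\,\mathcal C\,\varepsilon(y)$".

Heaps are taken up to label-preserving isomorphism, and $H(P,\mathcal C)$ denotes the set of all of them. We put $E_p=\varepsilon^{-1}(p)$, and write $x\lessdot y$ if $x<y$ and no element lies strictly between $x$ and $y$.

**Definition 1.1.2.** The *concurrency graph* of $H(P,\mathcal C)$ has vertex set $P$, with an edge between any two distinct concurrent vertices. The *concurrency subgraph* of a heap $E$ is the subgraph induced on $\varepsilon(E)$.

**Remark 1.1.3.** We use the axioms through two immediate consequences.

(a) If $p$ and $q$ are equal or adjacent, then $E_p\cup E_q$ is a chain. This is axiom 1.

(b) If $x\lessdot y$, then $\varepsilon(x)$ and $\varepsilon(y)$ are equal or adjacent. Indeed, the sequence from $x$ to $y$ given by axiom 2 can contain no third element.

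### 1.2 Rank functions

**Definition 1.2.1.** A *rank function* on a poset is an integer-valued function $\rho$ such that $\rho(y)=\rho(x)+1$ whenever $x\lessdot y$. A poset or heap that has one is *ranked*.

A rank function on a chain will be called a *numbering*. It assigns consecutive integers to the elements in increasing order. Every finite chain has a numbering, and adding a constant to it gives another.

**Definition 1.2.2.** A *subinterval* of a heap $E$ is a subposet $[a,b]=\{x\in E:a\le x\le b\}$, where $a\le b$. It is *minimal balanced* if $a<b$ are successive elements of one of the chains $E_p$.

In [3], the order on $[a,b]$ is generated by the relations between its elements with concurrent labels. This agrees with the induced order, because an increasing sequence between two elements of $[a,b]$ stays inside $[a,b]$.

**Remark 1.2.3.** Let $Q$ be a subinterval or a maximal chain of $E$, and let $x,y\in Q$. Then $x\lessdot y$ in $Q$ if and only if $x\lessdot y$ in $E$. For a subinterval this is clear. For a maximal chain, an element of $E$ strictly between two successive elements of $Q$ could be added to $Q$, contradicting maximality.

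## 2. Green's criterion for a heap to be ranked

### 2.1 The main result

**Theorem 2.1.1** (Green [3, Theorem 2.1.1]). *For a heap $E\in H(P,\mathcal C)$ whose concurrency subgraph $\Gamma$ has no circuits, the following conditions are equivalent:*

*(i) $E$ is ranked;*

*(ii) all subintervals of $E$ are ranked;*

*(iii) all minimal balanced subintervals of $E$ are ranked.*

**Remark 2.1.2.** By Remark 1.2.3, a rank function on $E$ restricts to a rank function on each subinterval, so (i) implies (ii). Clearly (ii) implies (iii). Neither implication uses the hypothesis on $\Gamma$.

### 2.2 Proof of the main result

**Lemma 2.2.1.** *Let $E$ be any heap satisfying (iii). If $g$ and $h$ are numberings of two maximal chains of $E$ that both contain $E_p$, then $g-h$ is constant on $E_p$.*

*Proof.* Let $a<b$ be successive elements of $E_p$, and let $r$ be a rank function on $[a,b]$. Each of the two maximal chains runs from $a$ to $b$ by covering relations of $[a,b]$, and at each step both its numbering and $r$ increase by $1$. Hence
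$$g(b)-g(a)=r(b)-r(a)=h(b)-h(a).$$
Thus $g-h$ takes the same value at $a$ and $b$. ∎

*Proof of Theorem 2.1.1.* By Remark 2.1.2, it remains to deduce (i) from (iii). Choose a root in each tree of the forest $\Gamma$. Let $p'$ denote the parent of a vertex $p$, with $p'=p$ if $p$ is a root. For each $p$, extend the chain $E_p\cup E_{p'}$ to a maximal chain $M_p$ of $E$.

We choose a numbering $h_p$ of each $M_p$, working outwards from the roots. At a root, take any numbering. At any other vertex $p$, both $M_p$ and $M_{p'}$ contain $E_{p'}$, so Lemma 2.2.1 lets us shift a numbering of $M_p$ by a constant to obtain
$$h_p=h_{p'}\quad\text{on }E_{p'}.$$
Define $\rho(x)=h_{\varepsilon(x)}(x)$ for $x\in E$. Then $\rho=h_p$ on $E_p\cup E_{p'}$ for every $p$.

Suppose $x\lessdot y$. The labels of $x$ and $y$ are equal or adjacent, and every edge of $\Gamma$ has the form $\{p,p'\}$, so $x,y\in E_p\cup E_{p'}$ for some $p$. They are then successive elements of $M_p$, and
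$$\rho(y)-\rho(x)=h_p(y)-h_p(x)=1.$$
So $\rho$ is a rank function on $E$. ∎

**Example 2.2.2.** Let $\Gamma$ be the path with vertices $1,2,3,4$ in order, rooted at $1$. Let $E$ have elements $x_1,\dots,x_8$, labelled $1,3,4,3,2,1,3,2$ respectively, with covering relations
$$x_1\lessdot x_5,\qquad x_2\lessdot x_3\lessdot x_4\lessdot x_5,\qquad x_5\lessdot x_6\lessdot x_8,\qquad x_5\lessdot x_7\lessdot x_8.$$
Take $M_1=M_2=\{x_1,x_5,x_6,x_8\}$, numbered $0,1,2,3$, and take $M_3=M_4=\{x_2,x_3,x_4,x_5,x_7,x_8\}$. Agreement at $x_5$ forces the second chain to be numbered $-2,-1,0,1,2,3$. Agreement at $x_8$ is then automatic, because $[x_5,x_8]$ is ranked.

**Remark 2.2.3.** The proof also applies to the locally finite heaps of [4], in which only the subintervals are required to be finite. The chains $M_p$ then exist by Zorn's lemma. Every chain is isomorphic to a set of consecutive integers, so numberings exist and Lemma 2.2.1 still holds. Finally, each vertex of $\Gamma$ is at finite distance from its root, so the recursion defines every $h_p$.

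## 3. Concurrency graphs with circuits

Green points out in [3, Remark 2.1.3] that the hypothesis on circuits cannot simply be dropped, but is stronger than necessary. The construction of §2.2 leads to the exact condition.

### 3.1 Block graphs

**Definition 3.1.1.** A graph is a *block graph* if the vertices of each of its circuits are pairwise adjacent.

Forests and complete graphs are block graphs, and so is every induced subgraph of a block graph.

**Theorem 3.1.2.** *The following conditions on $(P,\mathcal C)$ are equivalent:*

*(a) the concurrency graph of $H(P,\mathcal C)$ is a block graph;*

*(b) every heap in $H(P,\mathcal C)$ whose minimal balanced subintervals are all ranked is itself ranked.*

### 3.2 Proof of Theorem 3.1.2

A *block* of a finite graph is a maximal connected subgraph with no cut vertex of its own. We use three standard facts (see [2, Chapter 3]).

- Every vertex and every edge lies in a block.
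- In a block with at least three vertices, any two vertices lie on a common circuit.
- The blocks can be listed so that each meets the union of its predecessors in at most one vertex. This holds because the incidence graph of blocks and cut vertices is a forest.

*Proof of Theorem 3.1.2.* Assume (a), and let $E$ be a heap whose minimal balanced subintervals are ranked. List the blocks of its concurrency subgraph as $B_1,\dots,B_n$ in an order as above. Each $B_i$ is complete by (a), so $\varepsilon^{-1}(B_i)$ is a chain. Extend it to a maximal chain $M_i$.

Choose numberings $h_i$ of the $M_i$ in turn. If $B_i$ meets no earlier block, choose $h_i$ freely. Otherwise $B_i$ meets the earlier blocks in a single vertex $p$. The numberings of the earlier blocks containing $p$ already agree on $E_p$, and Lemma 2.2.1 lets us choose $h_i$ to agree with them there. The result is a function $\rho$ on $E$ that equals $h_i$ on $\varepsilon^{-1}(B_i)$ for every $i$. If $x\lessdot y$, then $x$ and $y$ lie in a common set $\varepsilon^{-1}(B_i)$ and are successive in $M_i$. So $\rho$ is a rank function, and (b) holds.

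Now suppose (a) fails, so that some circuit contains distinct nonadjacent vertices $u$ and $v$. Deleting $v$ from this circuit leaves a path through $u$ whose two ends are adjacent to $v$. Let $p_1,\dots,p_k$ be the segment of this path bounded by the nearest neighbour of $v$ on each side of $u$. Then $k\ge3$, and $v$ is adjacent to $p_1$ and $p_k$ but to none of $p_2,\dots,p_{k-1}$.

Let $E=\{x_0,\dots,x_k,y\}$ be the poset with covering relations
$$x_0\lessdot x_1\lessdot\cdots\lessdot x_k,\qquad x_0\lessdot y\lessdot x_k.$$
Give $x_0,\dots,x_k$ the labels $p_1,p_2,p_2,p_3,\dots,p_k$, and give $y$ the label $v$. The incomparable pairs are $\{y,x_i\}$ for $0<i<k$, and their labels are not concurrent. Every covering pair has concurrent labels. Hence $E$ is a heap.

The only minimal balanced subinterval of $E$ is the two-element chain $[x_1,x_2]$, which is ranked. However, a rank function $\rho$ on $E$ would make $\rho(x_k)-\rho(x_0)$ equal to both $k$ and $2$. So (b) fails. ∎
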